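\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Et}{\mathbb E^{\mathcal F_t}}
\newcommand{\LP}{L^2_{\mathcal P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A direct approach to infinite horizon quadratic control]
{A Direct Approach to Infinite Horizon Quadratic Control of an Affine
Equation with Random Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
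We give a short proof of the theorem of Guatteri and Masiero on infinite
horizon quadratic control of an affine equation with random coefficients and
control dependent noise. The minimal solution of the Backward Stochastic
Riccati Equation and the solution of the dual equation are both written
explicitly, on the whole half line, in terms of the optimal trajectories of
the unforced problem. The proof assumes no existence result for backward
equations, not even the finite horizon theorem of Tang, and needs no finite
horizon approximation. The ergodic limit of the discounted costs follows.
\end{abstract}
\maketitle

\section{Introduction}

When the coefficients of a linear quadratic control problem are random, the
optimal feedback is determined by a Backward Stochastic Riccati Equation
(BSRE). This equation goes back to Bismut \cite{Bi}. If the control acts on
the noise, it is a matrix equation with quadratic growth in the martingale
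integrand, and on a finite horizon it was first solved in general by Tang
\cite{Ta03}. The infinite horizon was studied in \cite{GT} for noise that does
not depend on the control. Guatteri and Masiero \cite{GM} then treated the
affine equation
\begin{equation}\label{state.intro}
dX_s=(A_sX_s+B_su_s+f_s)\,ds+\sum_{i=1}^d(C^i_sX_s+D^i_su_s)\,dW^i_s,
\qquad X_0=x,
\end{equation}
with the cost
\begin{equation}\label{cost.intro}
\E\int_0^{\infty}\big[\la S_sX_s,X_s\ra+|u_s|^2\big]\,ds .
\end{equation}
Their main result, \cite[Theorem 5.2]{GM}, expresses the optimal control and
the optimal cost through the minimal solution $(P,Q)$ of the BSRE on
$[0,\infty)$ and the solution $(r,g)$ of a linear \emph{dual} backward
equation with unbounded coefficients. Our purpose is to give a simpler proof
of this theorem under the same hypotheses, including the construction of
$(P,Q)$ and $(r,g)$.

The known proof has two layers. The first is the finite horizon BSRE. It is
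solved either by inverting the flow of the stochastic Hamiltonian system
\cite{Ta03,Du,SXY}, or by dynamic programming and the Doob--Meyer
decomposition \cite{Ta15}; see \cite{ZYM} for a recent development of the
second method. The other layer is the passage to the infinite horizon. In
\cite{GM} it uses the convergence of Hamiltonian systems for $P$, the Datko
theorem, duality and weak compactness for $(r,g)$, and two more limits for the
synthesis. The recent paper of Lin and Touzi \cite{LT}, which goes much
further in the ergodic problem, takes the existence of $(P,Q)$ from \cite{GM}
and adapts the construction of $(r,g)$ given there.

We replace both layers by one construction. For $f=0$, orthogonal projection
gives an optimal state and an optimal control which are linear in $x$, say
$\Phi x$ and $Ux$. We then set
\begin{align}
P_t&=(\Phi_t^*)^{-1}\Big(\Et\int_t^\infty
(\Phi_s^*S_s\Phi_s+U_s^*U_s)\,ds\Big)\Phi_t^{-1},\label{P.intro}\\
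r_t&=(\Phi_t^*)^{-1}\,\Et\int_t^\infty\Phi_s^*P_sf_s\,ds.\label{r.intro}
\end{align}
As long as $\Phi$ is invertible, $P$ is an It\^o process, by martingale
representation. Its drift differs from the Riccati drift by a square. This
square must vanish, since otherwise the feedback associated with $P$ would
improve on the optimal control. The Riccati equation then shows that $\Phi$
never degenerates. One Cauchy--Schwarz inequality gives all the estimates on
$r$, and one completion of squares gives the theorem. Apart from the
projection theorem and It\^o calculus, we only use the textbook facts
(T1)--(T3) of Section 2.

Several ingredients come from earlier work. The Hilbert space argument for the
existence of optimal controls is classical, see \cite{Bi}. The closest
construction of $P$ is that of Du \cite{Du}, which builds on \cite{Ta03}. There
one already finds the device of working up to the first degeneracy of $\Phi$
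and ruling it out with a linear equation; the estimate on $Q$ that this needs
is in \cite{Ta03}. In those papers $P$ is the quotient of the adjoint process
by the state. Here \eqref{P.intro} and one step of policy improvement, in the
spirit of Kleinman \cite{Kl}, take the place of the adjoint process and of the
maximum principle, and this is why the horizon plays no role. Formula
\eqref{P.intro} is a matrix analogue of the opportunity process of
mean-variance hedging \cite{CK}. For a given bounded stabilizing feedback it is
the usual solution of a Lyapunov equation, see for instance \cite{WZ}, which
also contains the Lyapunov argument for exponential decay. Formula
\eqref{r.intro} is variation of constants, as in \cite[Chapter 7]{YZ} and, on a
finite horizon, in \cite[Lemma 2.5]{GM}.

Statements of \cite{GM} are quoted from the arXiv text. Some formulas printed
there need a correction, which we explain by examples in Remarks
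\ref{misprints} and \ref{split}.

Section 2 fixes the setting. In Section 3 we solve the BSRE and in Section 4
the dual equation. Section 5 contains the main result, Theorem \ref{main}, and
Section 6 applies it to the ergodic limit.

\section{Setting of the problem and preliminary results}

\subsection{State equation and cost}
Let $W$ be a $d$-dimensional Brownian motion and $(\F_t)_{t\ge0}$ its augmented
natural filtration. Sums over $i$ run from $1$ to $d$, a star denotes
transposition, and $|\cdot|$ is the Euclidean norm, also for matrices. We write
$\LP$ for spaces of square integrable predictable processes. The notation
$dZ\simeq b\,dt$ means that $Z-\int b\,dt$ is a local martingale.

\begin{hypothesis}\label{hyp}
The following assumptions hold throughout the paper.
\begin{enumerate}
\item[A1)] $A,C^i$, with values in $\R^{n\times n}$, and $B,D^i$, with values in
$\R^{n\times k}$, are bounded predictable processes on $[0,\infty)$.
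\item[A2)] $S$ is a bounded predictable process with values in the symmetric
nonnegative $n\times n$ matrices.
\item[A3)] $f$ is a bounded predictable process with values in $\R^n$.
\end{enumerate}
\end{hypothesis}

A \emph{control} is a predictable $\R^k$-valued process $u$ whose paths are
locally square integrable. Given a bounded stopping time $\sigma$ and an
$\F_\sigma$-measurable $\xi$, let $X=X^{\sigma,\xi,u}$ solve the equation in
\eqref{state.intro} for $s\ge\sigma$, with $X_\sigma=\xi$. We put
\[
\ell_s(x,u)=\la S_sx,x\ra+|u|^2,\qquad
J_f(\sigma,\xi,u)=\E^{\F_\sigma}\int_\sigma^\infty\ell_s(X_s,u_s)\,ds
\in[0,\infty].
\]
The subscript records the forcing term, so $J_0$ is the cost of the unforced
problem. Initial data need not be integrable: conditional statements are
checked on the events of $\F_\sigma$ where the data are bounded. A control is
\emph{admissible} for $x$ if $J_f(0,x,u)<\infty$. It then belongs to
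$\LP(\Omega\times[0,\infty))$.

We use three standard facts, see \cite[Chapters IV and V]{Pr} and
\cite[Chapter 1]{YZ}.

\begin{enumerate}
\item[(T1)] Every local martingale is a constant plus a stochastic integral
with respect to $W$. By Fatou's lemma, it is a supermartingale if it is bounded
below by an integrable random variable.

\item[(T2)] Let $F^0,F^i,b^0,b^i$ be predictable, with
$|F^0|+|b^0|+\sum_i(|F^i|^2+|b^i|^2)$ locally integrable in time, a.s. Then the
equation $dX=(F^0X+b^0)\,dt+\sum_i(F^iX+b^i)\,dW^i$ has a unique continuous
solution for every initial condition. Its fundamental matrix $\Psi$, given by
$d\Psi=F^0\Psi\,dt+\sum_iF^i\Psi\,dW^i$ and $\Psi_0=I$, is a.s.\ invertible at
all times. Indeed $d(\Xi\Psi)=0$ if
$d\Xi=\Xi(\sum_i(F^i)^2-F^0)\,dt-\sum_i\Xi F^i\,dW^i$ and $\Xi_0=I$.

\item[(T3)] For $t\le T$ the state satisfies, with a constant $c_T$,
\[
\Et\sup_{t\le s\le T}|X_s^{t,\xi,u}|^2\le
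c_T\Big(|\xi|^2+\Et\int_t^T(|u_s|^2+|f_s|^2)\,ds\Big).
\]
\end{enumerate}

\subsection{The Riccati equation and the completion of squares}
For symmetric matrices $P\ge0$ and $Q=(Q^1,\dots,Q^d)$ we define, omitting the
time variable,
\begin{equation}\label{notation}
\begin{gathered}
R=I+\sum_i(D^i)^*PD^i,\qquad
\Lambda=-R^{-1}\Big(B^*P+\sum_i(D^i)^*(PC^i+Q^i)\Big),\\
G_0=A^*P+PA+S+\sum_i\big((C^i)^*PC^i+(C^i)^*Q^i+Q^iC^i\big),\\
G=G_0-\Lambda^*R\Lambda,\qquad H=A+B\Lambda,\qquad K^i=C^i+D^i\Lambda.
\end{gathered}
\end{equation}
Since $R\ge I$, for $P$ in a bounded set we have
\begin{equation}\label{growth}
|G_0|+|\Lambda|+|H|+|K^i|\le c\,(1+|Q|).
\end{equation}
The infinite horizon BSRE is
\begin{equation}\label{riccati}
dP_t=-G_t\,dt+\sum_iQ^i_t\,dW^i_t,\qquad t\ge0.
\end{equation}

\begin{definition}\label{def.sol}
A \emph{solution} of \eqref{riccati} is a pair $(P,Q)$ of predictable processes
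with symmetric values which satisfies \eqref{riccati}, with $P$ continuous and
nonnegative and with the paths of $Q$ locally square integrable. It is
\emph{minimal} if $P\le P'$ for every solution $(P',Q')$.
\end{definition}

\begin{lemma}\label{squares}
Let $P$ be a symmetric nonnegative process such that
$dP=-\Gamma\,dt+\sum_iQ^i\,dW^i$ on some stochastic interval, and let $X$ be the
state corresponding to a control $u$. Then on that interval
\[
d\la PX,X\ra+\ell(X,u)\,dt\simeq
\Big[\la(G-\Gamma)X,X\ra+|R^{1/2}(u-\Lambda X)|^2+2\la PX,f\ra\Big]dt.
\]
\end{lemma}

\begin{proof}
By It\^o's formula the drift of $\la PX,X\ra$ is
\[
-\la\Gamma X,X\ra+2\la PX,AX+Bu+f\ra
+\sum_i\la P(C^iX+D^iu)+2Q^iX,\;C^iX+D^iu\ra .
\]
Adding $\ell(X,u)$ we get
$\la(G_0-\Gamma)X,X\ra-2\la R\Lambda X,u\ra+\la Ru,u\ra+2\la PX,f\ra$, which is
the expression in the statement.
\end{proof}

\section{The infinite horizon Riccati equation}

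In this section $f=0$, and $S$ may be degenerate.

\begin{definition}\label{def.stab}
The system $(A,B,C,D)$ is \emph{$\sqrt S$-stabilizable} if for every $t\ge0$ and
$x\in\R^n$ there are a control $u$ and a constant $M_{t,x}$ such that
$J_0(t,x,u)\le M_{t,x}$ a.s.
\end{definition}

This is \cite[Definition 3.3]{GM}, with the control allowed to depend on
$(t,x)$.

\subsection{Construction of the minimal solution}

\begin{lemma}\label{optimal}
Let $(A,B,C,D)$ be $\sqrt S$-stabilizable. There are matrix valued processes
$\Phi$ and $U$ such that, for every $x\in\R^n$, $Ux$ is the unique minimizer of
$J_0(0,x,\cdot)$ and $\Phi x$ is the corresponding state. Moreover
\[
Y_t=\Et\int_t^\infty(\Phi_s^*S_s\Phi_s+U_s^*U_s)\,ds
\]
is a continuous It\^o process with the following properties.
\begin{enumerate}
\item[(a)] $J_0(\sigma,\Phi_\sigma\eta,U\eta)=\la Y_\sigma\eta,\eta\ra$ for every
bounded stopping time $\sigma$ and every $\F_\sigma$-measurable $\eta$.
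\item[(b)] $\la Y_tx,x\ra\le J_0(t,\Phi_tx,u)$ a.s., for every $t$, $x$ and every
control $u$.
\item[(c)] For every $T$ there is a constant $m_T$ such that
$0\le Y\le m_T\,\Phi^*\Phi$ on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Hilbert space $\LP(\Omega\times[0,\infty);\R^{n+k})$ consider
\[
\mathcal A_x=\big\{(\sqrt S\,X^{0,x,u},u):\ u\text{ admissible for }x\big\}.
\]
This set is nonempty by assumption, closed by (T3), and a translate of the
linear space $\mathcal A_0$. The cost is the squared norm. So there is a unique
minimizer, namely the element of $\mathcal A_x$ orthogonal to $\mathcal A_0$.
This description shows that it is linear in $x$, which defines $U$ and $\Phi$.
The process $Y+\int_0^\cdot(\Phi^*S\Phi+U^*U)\,ds$ is a martingale, so $Y$ is a
continuous It\^o process by (T1). Property (a) follows from optional sampling
and the linearity of the state equation.

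If (b) failed on an event of positive probability, which belongs to $\F_t$, we
could switch from $Ux$ to $u$ at time $t$ on that event. This would lower the
cost of the minimizer.

To prove (c), choose controls $u^1,\dots,u^n$ as in Definition \ref{def.stab} for
the time $T$ and the coordinate vectors $e_1,\dots,e_n$. Starting from
$\Phi_tx$ at time $t\le T$, use the zero control until $T$, call $\zeta$ the
state reached, and then use $\sum_j\zeta_ju^j$. By the Cauchy--Schwarz inequality
the conditional cost after $T$ is at most $|\zeta|^2\sum_jM_{T,e_j}$. By (T3) the
whole conditional cost is at most $m_T|\Phi_tx|^2$. Now apply (b) for rational
$t$ and $x$, and use continuity.
\end{proof}

\begin{theorem}\label{unforced}
Let $(A,B,C,D)$ be $\sqrt S$-stabilizable. Then:
\begin{enumerate}
\item Almost surely $\Phi_t$ is invertible for all $t$, and
$P=(\Phi^*)^{-1}Y\Phi^{-1}$ is the first component of a solution $(P,Q)$ of
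\eqref{riccati}. For every $T$, $P$ is bounded on $[0,T]$ and
$Q\in\LP(\Omega\times[0,T])$.
\item The unforced problem has optimal cost $\la P_0x,x\ra$. The feedback law
$U=\Lambda\Phi$ holds, so that
\begin{equation}\label{flow}
d\Phi=H\Phi\,dt+\sum_iK^i\Phi\,dW^i,\qquad\Phi_0=I.
\end{equation}
\item For each $t$, $P_t$ is the smallest $\F_t$-measurable symmetric matrix
$\Pi$ with the following property: for every $\F_t$-measurable $\xi$ there is a
control $u$ such that $J_0(t,\xi,u)\le\la\Pi\xi,\xi\ra$.
\item The solution $(P,Q)$ is minimal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau=\inf\{t:\det\Phi_t=0\}$ and
$\tau_j=j\wedge\inf\{t:\det\Phi_t\le1/j\}$, so that $\tau_j<\tau$ and
$\tau_j\uparrow\tau$. Define $P=(\Phi^*)^{-1}Y\Phi^{-1}$ on $[0,\tau)$. By
It\^o's formula there are symmetric processes $\Gamma,Q^i$ on $[0,\tau)$ such that
$dP=-\Gamma\,dt+\sum_iQ^i\,dW^i$ on each $[0,\tau_j]$. By Lemma \ref{optimal}(c),
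\begin{equation}\label{Pbound}
0\le P\le m_TI\qquad\text{on }[0,\tau\wedge T).
\end{equation}

\emph{Step 1: $\Gamma-G$ is a square.}
Put $\Delta=R^{1/2}(U\Phi^{-1}-\Lambda)$ and apply Lemma \ref{squares} to the pair
$(\Phi x,Ux)$. Since $\la P\Phi x,\Phi x\ra=\la Yx,x\ra$, the left hand side has
no drift. Hence $\la(\Gamma-G)\Phi x,\Phi x\ra=|\Delta\Phi x|^2$ almost everywhere
on $[0,\tau)$, for all rational $x$. As $\Phi$ is invertible there,
\begin{equation}\label{defect}
\Gamma-G=\Delta^*\Delta\qquad\text{on }[0,\tau).
\end{equation}

\emph{Step 2: $\Delta=0$.}
Fix $x$ and $\sigma=\tau_j$. Let $\Psi$ be the fundamental matrix of the state
equation under the feedback $\Lambda\mathbf 1_{[0,\sigma]}$, given by (T2). Define
a control $u$ and its state $X$ by
\[
(X,u)=(\Psi x,\Lambda\Psi x)\ \text{ on }[0,\sigma],\qquad
(X,u)=(\Phi\eta,U\eta)\ \text{ on }(\sigma,\infty),
\]
where $\eta=\Phi_\sigma^{-1}\Psi_\sigma x$. By Lemma \ref{optimal}(a), the
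conditional cost after $\sigma$ is $\la P_\sigma X_\sigma,X_\sigma\ra$. By Lemma
\ref{squares} and \eqref{defect}, the process
$\la PX,X\ra+\int_0^\cdot(\ell(X,u)+|\Delta X|^2)\,ds$, stopped at $\sigma$, is a
nonnegative local martingale, hence a supermartingale. Therefore
\[
J_0(0,x,u)=\E\Big[\int_0^\sigma\ell(X,u)\,ds+\la P_\sigma X_\sigma,X_\sigma\ra\Big]
\le\la P_0x,x\ra-\E\int_0^\sigma|\Delta\Psi x|^2\,ds .
\]
But $\la P_0x,x\ra=\la Y_0x,x\ra$ is the minimum of $J_0(0,x,\cdot)$, so the last
integral is zero. Since $x$ and $j$ are arbitrary and $\Psi$ is invertible,
$\Delta=0$. Thus $U=\Lambda\Phi$ and $\Gamma=G$ on $[0,\tau)$.

\emph{Step 3: $\tau=\infty$.}
By It\^o's formula, $d|P|^2\simeq(|Q|^2-2\tr(PG))\,dt$. Since $P$ and
$\Lambda^*R\Lambda$ are nonnegative, \eqref{growth} and \eqref{Pbound} give
\[
2\tr(PG)\le2\tr(PG_0)\le\tfrac12|Q|^2+c\qquad\text{on }[0,\tau\wedge T),
\]
with $c$ depending on $T$. By localization and monotone convergence,
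\[
\tfrac12\,\E\int_0^{\tau\wedge T}|Q|^2\,ds\le n\,m_T^2+cT .
\]
So the feedback $\Lambda\mathbf 1_{[0,\tau)}$ has locally square integrable paths
on $[0,\infty)$. By (T2) its fundamental matrix $\Psi$ is continuous and
invertible on $[0,\infty)$. By Step 2 and uniqueness, $\Psi=\Phi$ on $[0,\tau)$.
On the event $\{\tau<\infty\}$ continuity would give
$0=\det\Phi_\tau=\det\Psi_\tau\ne0$. Hence $\tau=\infty$ a.s., and (1) and (2) are
proved.

\emph{Step 4: minimality.}
The matrix $P_t$ has the property in (3), by Lemma \ref{optimal}(a) with
$\eta=\Phi_t^{-1}\xi$. If $\Pi$ has it, Lemma \ref{optimal}(b) gives
$Y_t\le\Phi_t^*\Pi\Phi_t$, that is $P_t\le\Pi$. This proves (3). Now let $(P',Q')$
be any solution, and start from $(t,\xi)$ with its feedback $u=\Lambda'X$. By
Lemma \ref{squares}, $\la P'X,X\ra+\int_t^\cdot\ell(X,u)\,ds$ is a nonnegative
local martingale. Since $P'\ge0$, it follows that
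$J_0(t,\xi,u)\le\la P'_t\xi,\xi\ra$. By (3), $P_t\le P'_t$.
\end{proof}

From now on $(P,Q)$ denotes the minimal solution, and $R,\Lambda,H,K^i$ are the
corresponding processes \eqref{notation}.

\subsection{Relation with the finite horizon equations}
In \cite{GM} the process $P$ is introduced as a limit of finite horizon
solutions. We recover this description for completeness. It is not used in the
proof of the main theorem.

\begin{proposition}\label{finite}
Let $(A,B,C,D)$ be $\sqrt S$-stabilizable. For each $N$, equation
\eqref{riccati} on $[0,N]$ with final value $0$ has a unique solution $(P^N,Q^N)$
with $P^N$ bounded. For every $t$, $P^N_t\uparrow P_t$ a.s.\ as $N\to\infty$.
\end{proposition}

\begin{proof}
Theorem \ref{unforced} for $S^N=S\mathbf 1_{[0,N]}$ gives processes
$\Phi^N,U^N,Y^N,P^N,Q^N$. Its item (3) shows that $P^N_t=0$ for $t\ge N$ and that
$P^N\le P^{N+1}\le P$. Let $P'$ be another bounded solution on $[0,N]$ with
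$P'_N=0$, extended by zero. Then $P^N\le P'$ by minimality. Along
$(X,u)=(\Phi^Nx,U^Nx)$, the process $\la P'X,X\ra+\int_0^\cdot\ell(X,u)\,ds$ is a
submartingale on $[0,N]$, by Lemma \ref{squares} and (T3). Hence
$(\Phi^N)^*P'\Phi^N\le Y^N$, and $P'=P^N$.

Put $w^N=(\sqrt{S^N}\Phi^Nx,U^Nx)$ and $w=(\sqrt S\Phi x,Ux)$. Since
$P^N_0\le P_0$, we have $\|w^N\|\le\|w\|$. By (T3), on bounded intervals the state
is a continuous affine, hence weakly continuous, function of the control. So
every weak limit point of $(w^N)$ lies in $\mathcal A_x$. Its norm is at most
$\|w\|$, so it equals $w$. Thus $w^N\to w$ weakly, and then strongly because
$\|w^N\|\le\|w\|$. It follows that $Y^N_t\to Y_t$ in $L^1$ and $\Phi^N_t\to\Phi_t$
in $L^2$. Therefore $P^N_t\to P_t$ in probability, and a.s.\ by monotonicity.
\end{proof}

\section{The dual equation on the half line}

We now take the forcing term into account. The next two hypotheses, together
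with Hypothesis \ref{hyp}, are those of \cite[Theorem 5.2]{GM}.

\begin{hypothesis}\label{hyp.stab}
The system $(A,B,C,D)$ is $\sqrt S$-stabilizable, and there are constants
$\varepsilon,M>0$ such that $S_t\ge\varepsilon I$ and $P_t\le MI$ for all $t\ge0$.
\end{hypothesis}

\begin{hypothesis}\label{hyp.f}
The bounded process $f$ belongs to $\LP(\Omega\times[0,\infty))$.
\end{hypothesis}

We set $a=\varepsilon/(2M)$. The dual equation is
\begin{equation}\label{dual}
dr_t=-\Big(H_t^*r_t+P_tf_t+\sum_i(K^i_t)^*g^i_t\Big)dt+\sum_ig^i_t\,dW^i_t,
\qquad t\ge0.
\end{equation}
A solution is a predictable pair $(r,g)$ which satisfies \eqref{dual}, with $r$
continuous and with the paths of $g$ locally square integrable.

\begin{proposition}\label{prop.dual}
Under Hypotheses \ref{hyp.stab} and \ref{hyp.f}, equation \eqref{dual} has a
unique solution with $r$ bounded, and $r$ is given by \eqref{r.intro}. Moreover
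$r\in\LP(\Omega\times[0,\infty))$, $g\in\LP(\Omega\times[0,T])$ for every $T$, and
a.s., for all $t\ge0$ and $y\in\R^n$,
\begin{equation}\label{bounds}
|r_t|\le\frac Ma\|f\|_\infty,\qquad
V_t(y):=\la P_ty,y\ra+2\la r_t,y\ra\ge-\frac M{a^2}\|f\|_\infty^2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $dY\simeq-(\Phi^*S\Phi+U^*U)\,dt$ and
$\Phi^*S\Phi\ge2a\,\Phi^*P\Phi=2aY$. So $e^{2at}\la Y_tx,x\ra$ is a nonnegative
local supermartingale, and
\[
\Et\la Y_sx,x\ra\le e^{-2a(s-t)}\la Y_tx,x\ra,\qquad s\ge t.
\]
Also $\la P_sf_s,\Phi_sx\ra^2\le M|f_s|^2\la Y_sx,x\ra$. The Cauchy--Schwarz
inequality with the weights $e^{\pm a(s-t)}$ therefore gives
\begin{equation}\label{CS}
\begin{gathered}
\Big(\Et\int_t^\infty|\la P_sf_s,\Phi_sx\ra|\,ds\Big)^2\le\rho_t\,\la Y_tx,x\ra,\\
\text{where}\quad\rho_t=\frac Ma\,\Et\int_t^\infty e^{-a(s-t)}|f_s|^2\,ds .
\end{gathered}
\end{equation}
Thus \eqref{r.intro} makes sense. Since $\Phi_t$ is invertible, \eqref{CS} implies
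$\la r_t,y\ra^2\le\rho_t\la P_ty,y\ra$ for all $y$. Consequently
\begin{equation}\label{rho}
|r_t|^2\le M\rho_t,\qquad V_t(y)\ge-\rho_t .
\end{equation}
Now $\rho_t\le Ma^{-2}\|f\|_\infty^2$ and
$\E\int_0^\infty\rho_t\,dt\le Ma^{-2}\,\E\int_0^\infty|f_t|^2dt$. This gives
\eqref{bounds} for each $t$, and the square integrability of $r$.

By construction $\Phi^*r+\int_0^\cdot\Phi^*Pf\,ds$ is a martingale. By (T1), $r$ is
a continuous It\^o process, say $dr=b\,dt+\sum_ig^i\,dW^i$; in particular
\eqref{bounds} holds for all $t$ simultaneously. By \eqref{flow},
\begin{equation}\label{product}
d(\Phi^*r)\simeq\Phi^*\Big(b+H^*r+\sum_i(K^i)^*g^i\Big)dt .
\end{equation}
The drift must equal $-\Phi^*Pf$, and this is \eqref{dual}. Since $r$ is bounded,
\eqref{dual} and \eqref{growth} show that the drift of $|r|^2$ is at least
$\frac12|g|^2-c(1+|Q|^2)$. By localization, $g\in\LP(\Omega\times[0,T])$.

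Finally let $\delta$ be the difference of the first components of two bounded
solutions. By the computation \eqref{product}, $\Phi^*\delta$ is a local
martingale, and by (T3) it is a martingale. So
$\E|\Phi_t^*\delta_t|\le\|\delta\|_\infty\,\E|\Phi_T|$ for all $T\ge t$. Since
$\varepsilon\,\E\int_0^\infty|\Phi|^2ds\le\tr Y_0<\infty$, we get $\delta=0$. The
martingale integrands then agree as well.
\end{proof}

\begin{remark}
Let $r^N$ correspond to the forcing term $f\mathbf 1_{[0,N]}$. It is the bounded
solution of \eqref{dual} on $[0,N]$ with final value $0$. By \eqref{rho} applied to
$f\mathbf 1_{(N,\infty)}$, we have
$|r_t-r^N_t|^2\le M^2a^{-2}\|f\|_\infty^2e^{-a(N-t)}$ for $t\le N$. So $(r,g)$ is the
solution obtained as a weak limit in \cite[Proposition 4.6]{GM}. Uniqueness among
bounded solutions is also proved in \cite{LT}.
\end{remark}

\section{Synthesis of the optimal control for the affine equation}

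With $(r,g)$ as in Proposition \ref{prop.dual}, we put
\begin{equation}\label{lambda}
\lambda_t=-R_t^{-1}\Big(B_t^*r_t+\sum_i(D^i_t)^*g^i_t\Big).
\end{equation}

\begin{theorem}\label{main}
Assume Hypotheses \ref{hyp}, \ref{hyp.stab} and \ref{hyp.f}, and let $x\in\R^n$.
Then:
\begin{enumerate}
\item The cost $J_f(0,x,\cdot)$ has a unique minimizer $\overline u$ in
$\LP(\Omega\times[0,\infty);\R^k)$.
\item The corresponding state $\overline X$ is the unique solution of the closed
loop equation
\begin{equation}\label{loop}
d\overline X_t=(H_t\overline X_t+B_t\lambda_t+f_t)\,dt
+\sum_i(K^i_t\overline X_t+D^i_t\lambda_t)\,dW^i_t,\qquad\overline X_0=x.
\end{equation}
\item Almost surely, for almost every $t$,
\begin{equation}\label{feedback}
\overline u_t=\Lambda_t\overline X_t+\lambda_t .
\end{equation}
\item The optimal cost is
\begin{equation}\label{value}
\begin{split}
J_f(0,x,\overline u)={}&\la P_0x,x\ra+2\la r_0,x\ra\\
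&+2\,\E\int_0^\infty\la r_s,f_s\ra\,ds
-\E\int_0^\infty\la R_s\lambda_s,\lambda_s\ra\,ds,
\end{split}
\end{equation}
and both integrals converge absolutely.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be a control, $X=X^{0,x,u}$ and $v=u-\Lambda X$. The state equation reads
$dX=(HX+Bv+f)\,dt+\sum_i(K^iX+D^iv)\,dW^i$. By \eqref{dual} and \eqref{lambda},
\[
d\la r,X\ra\simeq\big[\la r,f\ra-\la Pf,X\ra-\la R\lambda,v\ra\big]dt .
\]
We add twice this relation to that of Lemma \ref{squares}, with $\Gamma=G$, and
obtain
\begin{equation}\label{fundamental}
dV_t(X_t)+\big[\ell(X,u)+\la R\lambda,\lambda\ra-2\la r,f\ra\big]dt
\simeq|R^{1/2}(u-\Lambda X-\lambda)|^2\,dt .
\end{equation}

By (T2), equation \eqref{loop} has a unique solution $\overline X$. It is the state
of the control $\overline u$ defined by \eqref{feedback}. For this pair the right
hand side of \eqref{fundamental} is zero, so the left hand side is the
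differential of a local martingale starting from $V_0(x)$. By \eqref{bounds} this
local martingale is bounded below by the integrable random variable
$-Ma^{-2}\|f\|_\infty^2-2\int_0^\infty|r||f|\,ds$. Hence it is a supermartingale,
and
\[
\E\int_0^\infty\big[\ell(\overline X,\overline u)+\la R\lambda,\lambda\ra\big]ds
\le V_0(x)+\frac M{a^2}\|f\|_\infty^2+2\,\E\int_0^\infty|r||f|\,ds<\infty .
\]
So $\overline u$ is admissible and the integrals in \eqref{value} converge
absolutely.

Now let $u$ be any admissible control. By (T3) and the boundedness of $P$ and $r$,
$\sup_{t\le T}|V_t(X_t)|$ is integrable. We may therefore localize
\eqref{fundamental} on $[0,T]$, take expectations and remove the localization:
\begin{multline*}
\E V_T(X_T)+\E\int_0^T\big[\ell(X,u)+\la R\lambda,\lambda\ra-2\la r,f\ra\big]ds\\
=V_0(x)+\E\int_0^T|R^{1/2}(u-\Lambda X-\lambda)|^2ds .
\end{multline*}
Since $S\ge\varepsilon I$, the state $X$ belongs to $\LP(\Omega\times[0,\infty))$,
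as $r$ does. Hence $T\mapsto\E|V_T(X_T)|$ is integrable on $[0,\infty)$, and it
tends to $0$ along some sequence $T_j\to\infty$. If $\overline J$ denotes the right
hand side of \eqref{value}, we get in the limit
\[
J_f(0,x,u)=\overline J+\E\int_0^\infty|R^{1/2}(u-\Lambda X-\lambda)|^2ds .
\]
Thus $\overline u$ is optimal, with cost $\overline J$. Any optimal control satisfies
$u=\Lambda X+\lambda$. Its state then solves \eqref{loop}, so $X=\overline X$ and
$u=\overline u$.
\end{proof}

\begin{remark}\label{misprints}
Theorem \ref{main} is \cite[Theorem 5.2]{GM} with the misprints in its formulas
corrected. The main ones are that the affine part of the feedback is printed
without the factor $-R^{-1}$, and that the last integrand in \eqref{value} is
printed as $|\lambda|^2$. Our expressions agree with those used in \cite{LT}.

The difference is visible for $n=k=d=1$, $A=C=0$, $B=D=1$ and $S=\frac12$. The
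feedback $u=-X/2$ shows that this system is $\sqrt S$-stabilizable. For $Q=0$ we
have $G=\frac12-P^2/(1+P)$, so Proposition \ref{finite} gives $P=1$, $R=2$ and
$H=-\frac12$. If $f_t=e^{-t/2}$, then $r=f$, $g=0$ and $\lambda=-f/2$. The optimal
cost at $x=0$ is $3/2$, whereas the printed formula gives $7/4$. In this example
the constant $-\frac12$ also satisfies \eqref{riccati}. Minimality must therefore
be understood among nonnegative solutions, as in Definition \ref{def.sol}.
\end{remark}

\section{The ergodic limit}

We keep Hypothesis \ref{hyp.stab}, but now $f$ is only bounded. For $\alpha>0$ let
\[
\overline J^\alpha(x)=\inf_u\,\E\int_0^\infty e^{-2\alpha s}\,
\ell_s(X_s^{0,x,u},u_s)\,ds,
\]
where the infimum is taken over all controls. The substitution
$(X,u)\mapsto e^{-\alpha s}(X,u)$ turns this problem into that of Section 5, with
$A$ replaced by $A-\alpha I$ and $f$ replaced by $f^\alpha_s=e^{-\alpha s}f_s$. We
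mark the objects of the new problem with a superscript $\alpha$.

The process $f^\alpha$ satisfies Hypothesis \ref{hyp.f}. An unforced pair $(X,u)$
starting at time $t$, multiplied by $e^{-\alpha(s-t)}$, becomes an unforced pair for
$A-\alpha I$, and its cost does not increase. By Theorem \ref{unforced}(3), the new
system is $\sqrt S$-stabilizable and $P^\alpha\le P\le MI$. So Hypothesis
\ref{hyp.stab} holds for every $\alpha$, with the same $\varepsilon$ and $M$. We set
\[
p_\alpha=2\,\E\int_0^\infty\la r^\alpha_s,f^\alpha_s\ra\,ds,\qquad
q_\alpha=\E\int_0^\infty\la R^\alpha_s\lambda^\alpha_s,\lambda^\alpha_s\ra\,ds .
\]

\begin{theorem}\label{ergodic}
Assume Hypotheses \ref{hyp} and \ref{hyp.stab}, and let $x\in\R^n$. Then:
\begin{enumerate}
\item For every $\alpha>0$ the discounted problem has a unique optimal control,
given by the feedback law $u_t=\Lambda^\alpha_tX_t+e^{\alpha t}\lambda^\alpha_t$.
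\item The optimal cost is
$\overline J^\alpha(x)=\la P^\alpha_0x,x\ra+2\la r^\alpha_0,x\ra+p_\alpha-q_\alpha$.
\item The quantities $\alpha p_\alpha$ and $\alpha q_\alpha$ stay bounded as
$\alpha\to0$, and
\begin{equation}\label{limit}
\liminf_{\alpha\to0}\alpha\overline J^\alpha(x)
=\liminf_{\alpha\to0}\alpha(p_\alpha-q_\alpha).
\end{equation}
The same identity holds for the upper limits.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1) and (2) are Theorem \ref{main} for the new problem. We have
$0\le P^\alpha\le MI$ and, by \eqref{bounds}, $|r^\alpha|\le Ma^{-1}\|f\|_\infty$.
Hence $\overline J^\alpha(x)-(p_\alpha-q_\alpha)$ is bounded uniformly in $\alpha$,
which gives \eqref{limit} and its analogue for upper limits. Also
$\alpha|p_\alpha|\le2Ma^{-1}\|f\|_\infty^2$. The bound on $\alpha q_\alpha$ follows,
since $q_\alpha\ge0$ and $\overline J^\alpha(x)\ge0$.
\end{proof}

\begin{remark}\label{split}
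In \cite[Theorem 6.7]{GM} the right hand side of \eqref{limit} is written, up to
the misprint of Remark \ref{misprints}, as
$\liminf\alpha p_\alpha-\limsup\alpha q_\alpha$. This follows from \eqref{limit} when
one of the two terms converges, but it is false in general.

Take the system of Remark \ref{misprints}. Let $f=1$ on $[j!,(j+1)!)$ for even $j$,
and $f=0$ elsewhere. By Proposition \ref{finite}, $P^\alpha$ is the positive root of
$\frac12-2\alpha P-P^2/(1+P)$. So $P^\alpha\to1$, $R^\alpha\to2$ and
$H^\alpha\to-\frac12$ as $\alpha\to0$. Moreover $g^\alpha=0$ and
\[
e^{\alpha t}r^\alpha_t=P^\alpha\int_0^\infty e^{(H^\alpha-\alpha)s}f_{t+s}\,ds
\in[0,2].
\]
Let $\alpha_j=1/(j!\sqrt j)$. For fixed $\theta>0$ and $s\ge0$, the point
$\theta/\alpha_j+s$ lies in $[j!,(j+1)!)$ for large $j$. We substitute
$t=\theta/\alpha_j$ in the integrals defining $p_{\alpha_j}$ and $q_{\alpha_j}$, and
use dominated convergence. Then $\alpha_j(p_{\alpha_j},q_{\alpha_j})$ tends to $(2,1)$
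along even $j$ and to $(0,0)$ along odd $j$. Hence
$\liminf\alpha p_\alpha-\limsup\alpha q_\alpha\le-1$, while
$\overline J^\alpha(x)\ge0$.
\end{remark}

\end{document}
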